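\documentclass{report}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\Z{{\mathbb Z}}

\title{The Minimum Hex Meshing Problem is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $Q$ be a quadrangulation of the 2-sphere with $n$ squares. A hex mesh of $Q$ is a decomposition of the 3-ball into topological cubes whose boundary is $Q$. Thurston and Mitchell showed that one exists iff $n$ is even, and Eppstein showed that $O(n)$ cubes then suffice. We prove that it is NP-complete to decide whether $Q$ has a mesh with at most $k$ cubes. For every $\varepsilon>0$, it is even NP-hard to approximate the least number of cubes within an additive error of $n^{1-\varepsilon}$. Both results hold whether or not two cubes are required to meet in a single face.

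A mesh is dual to a generic immersed surface, with one triple point per cube. If $Q$ has $\gamma$ dual curves, we show that every mesh has at least $n/2+1-\gamma$ cubes, with equality iff it has no interior vertices and all the sheets of the dual surface are discs (Theorem~\ref{Bound}). We then realize a planar 3-sat formula by a quadrangulation which attains this bound iff the formula is satisfiable (Theorem~\ref{Main}). The quadrangulation is assembled from three kinds of tiles, each a 2-sphere in a 4- or 5-dimensional cube with several smallest meshes.
\end{abstract}

\chapter{Introduction}

A hexahedral mesh, or hex mesh, is a decomposition of a 3-dimensional domain into cells that are combinatorially cubes. In the constrained meshing problem, the boundary of the domain is already divided into quadrilaterals and may not be subdivided. We treat the basic case: the domain is a ball, and the mesh is topological, so its cells may be curved. Informally, the ``minimum hex meshing problem'' asks for the smallest mesh with a given boundary $Q$. For a boundary with $n$ squares, the following is known:

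1) Thurston \cite{Thu} and Mitchell \cite{Mit} proved that a mesh exists iff $n$ is even. Erickson \cite{Eri} characterized the boundaries that can be meshed for domains of any topology.

2) Eppstein \cite{Epp} proved that $O(n)$ cubes suffice. Carbonera and Shepherd \cite{CS} gave an explicit construction, and Verhetsel, Pellerin and Remacle \cite{VPR2} reduced the bound to $78n$. At least $n/6$ cubes are needed, so the minimum can be approximated within a constant factor.

3) The exact minimum has been pursued by exponential searches. For Schneiders' pyramid, where $n=16$, such searches gave the lower bound 17 \cite{VPR1} and the upper bound 36 \cite{XL}.

4) Below, De Loera and Richter-Gebert \cite{BDR} proved that finding a smallest geometric \emph{triangulation} of a convex 3-polytope is NP-hard. Their argument relies on straight cells with given vertices.

To our knowledge, the complexity of the minimum hex meshing problem has remained open. We prove that it is NP-complete, and that the minimum is NP-hard to approximate within $n^{1-\varepsilon}$ additively. We make no claim about the geometric problem, in which the cells must be convex polyhedra.

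The difficulty is that a topological mesh may have any number of interior vertices, and there is no geometry to restrict it. We control it through its dual surface, the tool of \cite{Thu,Mit}. A count of Euler characteristics, of the kind used in \cite{BC}, leads to a lower bound on the number of cubes. A mesh that attains the bound can be mapped into a complex that we know explicitly, and the remaining argument is linear algebra. In the other direction, we assemble a mesh from finitely many kinds of blocks placed in a grid. Ben-Hadar \cite{BH} used an assembly of this sort, with different blocks, to realize formulas by generic surfaces and prove that lifting them to 4-space is NP-hard. Two of our three blocks are instances of the ``$(1,1)$ flip'' of Bern, Eppstein and Erickson \cite{BEE}.

The paper is organized as follows:

Chapter~\ref{ChSat} fixes the variant of 3-sat that we use. Chapter~\ref{ChMesh} defines meshes and proves the lower bound. In Chapter~\ref{ChMain} we state the main theorem and show that the problem is in NP. Chapter~\ref{ChTile} describes the tiles, and Chapter~\ref{ChHard} assembles them and proves the main theorem. Chapter~\ref{ChApprox} deals with approximation.

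\chapter{Planar 3-sat Formulas}\label{ChSat}

The incidence graph of a formula in conjunctive normal form has a node for each variable and for each clause, and an edge for each occurrence of a variable in a clause. Lichtenstein \cite{Lic} proved that 3-sat remains NP-complete when this graph is planar. We need a standard refinement.

\begin{defn}
A formula is ``tidy'' if:

1) Its incidence graph is planar.

2) Each clause has one, two or three literals, with distinct variables.

3) Each variable occurs once negatively, and once or twice positively.
\end{defn}

\begin{lem}\label{Tidy}
Satisfiability of tidy formulas is NP-complete.
\end{lem}

\begin{proof}
Start with a planar formula, and delete tautological clauses and repeated literals. If a variable has $j\ge4$ occurrences, replace them, in their cyclic order in the plane, by new variables $x_1,\dots,x_j$. Add the clauses $\neg x_i\vee x_{i+1}$, with indices mod $j$. This preserves planarity and satisfiability. Next, as long as some variable occurs with only one sign, delete it together with its clauses. Lastly, negate every variable that has two negative occurrences.
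\end{proof}

\chapter{Hex Meshes and Their Sheets}\label{ChMesh}

In this chapter we define meshes and their dual surfaces, and identify what can force a mesh to be large.

\section{Preliminaries}

We work in the PL category.

\begin{defn}
1) A ``quadrangulation'' $Q$ is a decomposition of $S^2$ into squares, any two of which are disjoint or meet in a vertex or an edge.

2) A ``loose mesh'' of $Q$ is a 3-ball with boundary $Q$, obtained from finitely many cubes by gluing pairs of faces isometrically. No edge may be identified with itself in reverse.

3) A mesh is ``strict'' if its cubes are embedded, and any two of them are disjoint or meet in a vertex, an edge or a square.

4) Each cube has three mid-squares, each of which bisects four parallel edges. The mid-squares of a mesh glue into an abstract compact surface, generically immersed in the ball. Its components are the ``sheets''. Every edge of the mesh is crossed by exactly one sheet.

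5) The boundary circles of the sheets depend only on $Q$. They are the ``dual curves'' of $Q$. If $Q$ has $n$ squares and $\gamma$ dual curves, we set
$$\lambda(Q)=\frac n2+1-\gamma.$$
\end{defn}

Strict meshes are those of \cite{Epp,VPR2}. We will construct strict meshes and prove lower bounds for loose ones, so our hardness results hold for every notion of mesh between the two.

The edges crossed by a given union of sheets form a cocycle mod 2. Since the ball is simply connected, there is a $\{0,1\}$-valued function on the vertices that changes exactly along these edges. We call it a ``side function'' of the union. It is unique up to exchanging 0 and 1, and is the mod 2 version of the classical Alexander numbering.

We use three standard facts about PL balls \cite{RS}:

a) Two 3-balls that meet in a disc lying in both boundaries form a 3-ball.

b) If a cube $C$ of a strict mesh $M$ meets $\partial M$ in a disc, then the union $M-C$ of the other cubes is a 3-ball. It meets $C$ in the complementary disc of $\partial C$.

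c) Replacing a 3-ball inside a manifold by another 3-ball with the same boundary does not change the manifold.

\section{The obstructions to a small mesh}

\begin{lem}\label{Closed}
If a loose mesh has $v$ interior vertices and $m$ closed sheets, then $v\ge2m$. If $m\ge1$ and all the sheets are two-sided, then $v\ge 2m+1$.
\end{lem}

\begin{proof}
The real functions on the vertices that vanish on the boundary form a space of dimension $v$. We exhibit independent functions in it.

Any two cubes are joined by a sequence of cubes that share faces, and some sheet has a boundary. We can therefore order the closed sheets as $S_1,\dots,S_m$ so that each $S_i$ shares a cube with a sheet $S_i'$ which either has a boundary or is an earlier $S_j$. Let $\sigma_i$ be the side function of $S_i$ that vanishes on the boundary, and let $\tau_i$ be a side function of $S_i'$.

We claim that the $2m$ functions $\sigma_i$ and $\sigma_i\tau_i$ are independent. Take a nontrivial linear relation, and let $i$ be the largest index in it. Along an edge crossed by $S_i$, the functions with smaller indices do not change, while $a\sigma_i+b\sigma_i\tau_i$ changes by $\pm(a+b\tau_i)$. In a cube shared by $S_i$ and $S_i'$, the function $\tau_i$ takes both values on such edges. Hence $a=b=0$, a contradiction.

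Now suppose that all the sheets are two-sided. Co-orient them, and direct each edge accordingly. Parallel edges of a cube then point the same way. So there is an integer function $\eta$ that increases by 1 along every edge. There is also an integer function $\alpha$ that vanishes on the boundary, increases by 1 along the edges crossed by $S_m$, and does not change along other edges.

Replace the two functions of index $m$ by the three functions $\eta^j-(\eta-\alpha)^j$, $j=1,2,3$. They vanish on the boundary. Along an edge that is crossed by $S_m$ and starts at height $\eta=y$, they change by $(y+1)^j-y^j$, a polynomial in $y$ of degree $j-1$. The four parallel edges of a cube start at three different heights. The same argument now gives $2m+1$ independent functions.
\end{proof}

\begin{thm}\label{Bound}
Let a loose mesh of $Q$ have $N$ cubes and $v$ interior vertices, and let $b(S)$ be the number of boundary circles of a sheet $S$. Then
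\begin{equation}\label{Excess}
N-\lambda(Q)=\Big(v-\sum_{S\text{ closed}}\chi(S)\Big)+\sum_{S\text{ not closed}}\big(b(S)-\chi(S)\big).
\end{equation}
Both terms on the right are non-negative. We have $N=\lambda(Q)$ iff $v=0$ and every sheet is a disc.
\end{thm}

\begin{proof}
Let the mesh have $V$ vertices, $E$ edges and $F$ squares. Then
$$V-E+F-N=1,\qquad 2F=6N+n,\qquad V=v+n+2.$$
The sheets together have $E$ vertices, $2F$ edges and $3N$ faces. Therefore
$$\sum_S\chi(S)=E-2F+3N=v+\frac n2+1-N.$$
Since $\sum_S b(S)=\gamma$, this is (\ref{Excess}).

A closed sheet has $\chi\le2$, so the first term is at least $v-2m\ge0$. A sheet with boundary contributes $0$ to the second term if it is a disc, and at least $b(S)$ otherwise.

If both terms vanish, then $v=2m$ and every sheet is a disc or a sphere. Such sheets are two-sided, so Lemma~\ref{Closed} gives $m=0$, and thus $v=0$. The converse is immediate from (\ref{Excess}).
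\end{proof}

\begin{defn}
A mesh of $Q$ is ``tight'' if it has $\lambda(Q)$ cubes.
\end{defn}

\chapter{The Main Theorem}\label{ChMain}

The minimum hex meshing problem receives a quadrangulation $Q$ and an integer $k$, and asks whether $Q$ has a mesh with at most $k$ cubes. It has a strict and a loose version.

\begin{thm}\label{Main}
There is a polynomial time algorithm that receives a tidy formula and produces a quadrangulation $Q$ such that:

1) If the formula is satisfiable, then $Q$ has a strict mesh with $\lambda(Q)$ cubes.

2) Otherwise, every loose mesh of $Q$ has more than $\lambda(Q)$ cubes.
\end{thm}

\begin{cor}
Both versions of the minimum hex meshing problem are NP-complete.
\end{cor}

\begin{proof}
Hardness follows from Theorem~\ref{Main} and Lemma~\ref{Tidy}, with $k=\lambda(Q)$.

If $Q$ has a mesh then $n$ is even, and by \cite{Epp} it has a strict mesh with $O(n)$ cubes. So a smallest mesh has polynomial size. We can check its boundary, its strictness and its vertex links in polynomial time. It is a ball iff coning off its boundary gives $S^3$, and recognizing a triangulated $S^3$ is in NP \cite{Iva,Sch}. The mesh, together with a certificate for this, is a certificate for our problem.
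\end{proof}

We prove Theorem~\ref{Main} by constructing $Q$ inside a contractible cube complex $X$ of dimension 5. A satisfying assignment will select a 3-ball in $X$ with boundary $Q$. Conversely, any tight mesh of $Q$ will map to $X$, and its image will determine a satisfying assignment.

\chapter{The Tiles}\label{ChTile}

In this chapter we describe the three building blocks. We identify an oriented cubulated ball or sphere with the sum of its cells, an integer chain.

\section{States and ports}

\begin{defn}
1) A ``tile'' $t$ is a unit square $f$ of the plane grid, together with a set $T$ of two or three symbols called ``layers''. Its cube is $X_t=f\times[0,1]^T$. We identify $f$ with $f\times\{0\}$ and call it the ``base''.

2) $X_t$ has one facet over each side of $f$. For each layer $p$ it has two more facets, $p_0$ and $p_1$, on which the $p$-coordinate is 0 and 1 respectively. A ``hyperplane'' of $X_t$ is the set of points midway between two opposite facets.

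3) Each tile will have several ``states''. These are oriented 3-balls in $X_t$ with a common boundary $Q_t$, which contains $f$.

4) Some 3-cubes of $X_t$ will be called ``ports''. A port has the form $e\times[0,1]^{\{p,q\}}$, where $e$ is a side of $f$ and the third layer coordinate, if there is one, is 0. Four of its squares lie in $p_0,p_1,q_0,q_1$, and we give them these names. The other two are its ``ends''.

5) A square of a port is ``exposed'' if it lies in $Q_t$, and ``hidden'' otherwise. An edge of a port is ``hidden'' if it lies between two of its hidden squares.
\end{defn}

\begin{defn}\label{Small}
1) A ``variable tile'' has two layers $r,s$. Its states are the following unions of facets:
$$\text{horizontal: }\{\text{west},\text{east},r_0,s_1\},\qquad \text{vertical: }\{\text{north},\text{south},s_0,r_1\}.$$

2) A ``wire tile'' has two layers $r,s$, and the sides of its base are named back, front, left and right. Its states are
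$$\text{backward: }\{\text{back},r_0,r_1,s_1\},\qquad \text{forward: }\{\text{front},\text{left},\text{right},s_0\}.$$

In both cases the ports are the four facets over the sides of $f$. We orient one state as a part of $\partial X_t$ and the other in the opposite way, so that they have the same boundary.
\end{defn}

\begin{defn}\label{Clause}
1) A ``clause tile'' has three layers $a,b,c$. We label the ten facets of $X_t$ by $\Z/10$:
$$\begin{array}{cc|cc|cc|cc|cc}
a_0&a_1&b_0&b_1&c_0&c_1&\text{west}&\text{east}&\text{south}&\text{north}\\ \hline
0&3&4&7&8&1&2&5&6&9
\end{array}$$
So the opposite pairs are $\{i,i+3\}$ for even $i$. We name a face by listing the facets that contain it. For instance, the base is $048$.

2) We draw an arrow from $i$ to $i+\ell$, of ``length'' $\ell$, when $i$ is even and $\ell\in\{1,2,4,5\}$, or $i$ is odd and $\ell\in\{1,2,3,4\}$. Every non-opposite pair gets exactly one arrow, so the arrows correspond to the 3-cubes of $X_t$. Orient the facets as parts of $\partial X_t$. For an arrow from $i$ to $j$, orient the cube $ij$ as a part of the boundary of the facet $i$. The boundary of a facet is then the sum of the arrows leaving it minus the sum of the arrows entering it.

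3) Picture an arrow as running forward around the circle $\Z/10$. Let $M_s$ be the sum of the arrows that pass from $s$ to $s+1$. Then $M_s-M_{s-1}$ is the boundary of the facet $s$, so all the $M_s$ have the same boundary $Q_t$.

4) The states are $M_0$, $M_4$ and $M_8$, and the ports are $49$, $82$ and $05$. The state $M_0$ omits the port $49$, $M_4$ omits $82$, and $M_8$ omits $05$. Each state contains the other two ports.
\end{defn}

\section{The properties of the tiles}

\begin{lem}\label{Tile}
1) Every state is a coherently oriented tight 3-ball, with the base in its boundary. It meets each hyperplane of $X_t$ in one disc. It has 4 cubes in a variable or wire tile, and 11 in a clause tile.

2) The layers of each port can be named $p$ and $q$, in a unique way, so that its hidden squares are as follows:
\begin{center}
\begin{tabular}{lll}
type & hidden squares & ports\\ \hline
I & $p_0,q_1$ & all variable ports; $05$, with $p=b$\\
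II & $p_0,p_1,q_1$ & back\\
III & $p_0$ and both ends & front\\
III & $p_0$ and the front end & left, right\\
III & $p_0$ and the east end & $49$, with $p=c$\\
IV & $p_0,p_1$ and the north end & $82$, with $p=a$
\end{tabular}
\end{center}
In every case they form a disc with no interior vertices, the ``hidden disc''. Hidden edges do not lie in $Q_t$.

3) Two ports of a clause tile are disjoint, or meet in an edge that is hidden in neither.

4) Let $R$ consist of one port of a state $M$, or of the two ports $05$ and $82$ of $M=M_0$. Then $M-R$ is a 3-ball that meets each port in $R$ in its hidden disc.
\end{lem}

\begin{proof}
1) Suppose that we attach a cube to a ball along one square, or along two adjacent squares. The result is a ball, and no interior vertex is created. Each new mid-square meets the old ball in at most one arc, so sheets that were discs remain discs. A new sheet appears exactly when we attach along one square.

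A state of Definition~\ref{Small} consists of two opposite facets and two adjacent ones. Join the adjacent ones, and then attach each of the opposite ones along two adjacent squares. We get a tight ball with four sheets, one in each hyperplane. The base $r_0\cap s_0$ lies in both states, so it is in their boundary.

In a clause tile, $i\mapsto i+2$ is a symmetry of $X_t$ that preserves the arrows. It is therefore enough to treat $M_0$. Attach its cubes in the following order. The second row names the attaching squares by their third labels.
$$\begin{array}{c|c|c|c|c|c|c|c|c|c|c}
01&02&92&91&04&93&05&82&83&71&61\\ \hline
&1&0&0,2&1,2&1,2&1,4&0,9&2,9&0,9&0,7
\end{array}$$
Each listed square lies in exactly one earlier cube. Every earlier cube either has a listed label, or has a label opposite to a label of the new cube and so is disjoint from it. Thus each cube meets the earlier ones exactly in the listed squares. We get a tight ball with five sheets, one in each hyperplane. The base $048$ lies only in the cube $04$.

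The coefficient of a square $ijk$ in $\partial M_0$ is, up to sign, the number of times that the triangle of arrows on $i,j,k$ winds around $\Z/10$. Arrows have length at most 5, so this is $0$ or $\pm1$. Hence the two cubes at an interior square are oriented coherently.

2) The hidden squares of a port are those that it shares with the other cubes of its state. For the tiles of Definition~\ref{Small} we read them from the definition. A hidden edge there lies in three facets, all in the same state, so it is interior.

In $M_0$, the port $05$ shares the squares $051$ and $054$. Its hidden edge $0514$ is surrounded by the cubes $01,04,05$. Adding 4 to the labels, the port $49$ has hidden squares $495$, $498$ and hidden edge $4958$. The port $82$ shares the squares $820$, $829$, $823$. Its hidden edge $8290$ is surrounded by $82,92,02$, and its hidden edge $8293$ by $82,92,93,83$.

3) The ports $05$ and $82$ are disjoint. The port $49$ meets them in the edges $4905$ and $4982$.

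4) By (2), a port meets $\partial M$ exactly in the disc formed by its exposed squares. Apply fact (b), once or twice.
\end{proof}

The states need not be the only fillings of $Q_t$. The next lemma restricts all the others. Its coefficients refer to the orientations of the 3-cubes fixed above.

\begin{lem}\label{Local}
Let $z$ be an integer 3-chain in $X_t$ with $\partial z=Q_t$.

1) The sum of the coefficients of $z$ is the number of cubes in a state.

2) Suppose that $z$ is non-negative on every cube that is not a port. In a variable or wire tile, $z$ is then a state. In a clause tile, $z$ is at most $1$ on each port, and $z(05)+z(49)+z(82)\le2$.
\end{lem}

\begin{proof}
In a 4-dimensional tile with states $M$ and $M'$, we have $z=\mu M+(1-\mu)M'$ for an integer $\mu$. This gives (1). Each state has a cube that is not a port, so under the hypothesis of (2) we get $\mu\in\{0,1\}$.

In a clause tile, $z-M_0$ is a cycle, and so it is the boundary of a combination of facets. Its coefficient on $ij$ therefore has the form $h_i-h_j$. It follows that the sum of $z$ along a closed walk of arrows equals the sum of $M_0$ along it, which is the length of the walk divided by 10.

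Every label has four incoming and four outgoing arrows. So the set of all arrows splits into closed walks, of total length 110. This gives (1). The walks
$$0\to5\to8\to0,\qquad 4\to9\to2\to4,\qquad 8\to2\to6\to8$$
have length 10 and contain one port each. The walk
$$0\to5\to8\to2\to4\to9\to0$$
has length 20 and contains all three ports. This gives (2).
\end{proof}

\chapter{The Minimum Hex Meshing Problem is NP-hard}\label{ChHard}

In this chapter we prove Theorem~\ref{Main}. We first arrange tiles according to the formula. We then show that the arrangement defines a sphere, and that the tight meshes of this sphere detect satisfiability.

\section{Realizing a formula with tiles}

\begin{defn}\label{Network}
Given a tidy formula, we place tiles in a $g\times g$ grid as follows (see Figure~\ref{Fig}).

1) For each clause there is a ``row'' of clause tiles $t_1,\dots,t_{10}$, from west to east. The even ones are positioned as in Definition~\ref{Clause}, and the odd ones are rotated by $180^\circ$. So consecutive tiles face each other with two ports $82$ or with two ports $05$, alternately. The literals of the clause are assigned to distinct tiles among $t_2,t_6,t_{10}$, the ``literal tiles''.

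2) A ``wire'' starts at the port $49$ of each literal tile. It is a path of wire tiles, and the back of each of them faces its predecessor. If a variable has two positive occurrences, then the wire of its negative occurrence forks once, at a tile that is continued on both its left and its right.

3) For each positive occurrence of a variable there is a ``domino'' of two variable tiles, one west of the other. The wire of this occurrence ends at one of them, and a branch of the negative wire of the variable ends at the other. One wire arrives straight from the north at the western tile, and the other arrives straight from the south at the eastern tile.

4) The two ports $05$ at the ends of each row, and all the ports $49$ at which no wire starts, are called ``blocked''.

5) There are no other contacts between tiles. Moreover, the tiles in any rectangle of at most $3\times3$ squares are connected through common sides, and they lie along a straight line or around a single bend, junction or domino.
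\end{defn}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.48]
\foreach \i in {1,...,10}{\draw[fill=black!15] (\i,0) rectangle ++(1,1); \node at (\i+.5,.5){\scriptsize\i};}
\foreach \i in {2,6,10}{\foreach \j in {1,2}{\draw (\i,\j) rectangle ++(1,1); \node at (\i+.5,\j+.5){\scriptsize$\uparrow$};}}
\foreach \i in {14,15}{\draw[fill=black!40] (\i,1) rectangle ++(1,1);}
\foreach \j in {2,3}{\draw (14,\j) rectangle ++(1,1); \node at (14.5,\j+.5){\scriptsize$\downarrow$};}
\foreach \j in {-1,0}{\draw (15,\j) rectangle ++(1,1); \node at (15.5,\j+.5){\scriptsize$\uparrow$};}
\foreach \j in {0,1,2}{\draw (21,\j) rectangle ++(1,1); \node at (21.5,\j+.5){\scriptsize$\uparrow$};}
\foreach \i in {19,20}{\draw (\i,2) rectangle ++(1,1); \node at (\i+.5,2.5){\scriptsize$\leftarrow$};}
\foreach \i in {22,23}{\draw (\i,2) rectangle ++(1,1); \node at (\i+.5,2.5){\scriptsize$\rightarrow$};}
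\end{tikzpicture}
\caption{A row, a domino and a fork. Arrows point from back to front.}\label{Fig}
\end{center}
\end{figure}

Such an arrangement can be found in polynomial time. The incidence graph is planar with degrees at most 3, so it has a drawing along the lines of a grid of polynomial size \cite{Val}. Enlarge the drawing by a large constant. In a box of constant size around each node, insert the row, or the fork and the dominoes, and reroute the edges to them with well separated bends. The literals of a clause may be assigned to its tiles in any order, so no crossings are needed.

\begin{defn}
When two tiles share a side, we ``link'' their ports on that side. That is, we identify the layer $p$ of each port with the layer $q$ of the other, in the notation of Lemma~\ref{Tile}(2). The two ports become a single ``link cube''. The pairs of types that occur are I--I, IV--IV, III--II and III--I.
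\end{defn}

Let us follow a layer through these identifications. In a row, the layer $b$ of a tile is identified with a layer $a$ or $c$ of each neighbor, and goes no further along the row. So a layer occupies at most three consecutive tiles of a row, and cannot pass from one literal tile to another.

For a variable $x$, let $Y_x$ consist of its wires, its dominoes and the rows in which it occurs. These tiles form a tree under adjacency, and every layer stays within one row or one $Y_x$. Hence different layers of a tile are never identified, and the tiles that carry a layer form a subtree. In a rectangle of at most $3\times3$ squares, the tiles form a tree, and by Definition~\ref{Network}(5) those of a given row or a given $Y_x$ form a subtree. Since an intersection of subtrees is connected, we get:

\medskip
$(\ast)$ \emph{In a rectangle of at most $3\times3$ squares, the tiles that carry a given set of layers form a connected set, possibly empty.}
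\medskip

\begin{defn}
Let $\Lambda$ be the set of all layers, together with one new layer $o$. Consider the cubical grid $A=[0,g]^2\times[0,1]^\Lambda$. Its hyperplanes are the sets where one coordinate has a given half-integer value. We place each $X_t$ in $A$ by setting all unused coordinates to 0. The ``slab'' is $K=[0,g]^2\times[0,1]^{\{o\}}$, and
$$X=K\cup\bigcup_tX_t.$$
\end{defn}

A tile meets $K$ in its base. Two tiles that share a side meet in their link cube. Two tiles that share only a corner have a common neighbor, and by $(\ast)$ their intersection lies in both of the link cubes that join them to it. In particular, the link cubes are the only 3-cubes that lie in two pieces of $X$. Shrinking the layer coordinates retracts $X$ onto $[0,g]^2$, so $X$ is contractible. Every 3-ball that is a subcomplex of $A$ is a strict mesh.

\begin{lem}\label{Full}
A cell of $A$ whose vertices all lie in $X$ is a cell of $X$.
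\end{lem}

\begin{proof}
Let the cell lie over the cell $\sigma$ of the plane grid, and let $T$ be the set of layer coordinates that are not identically 0 on it. Then $X$ contains, over each vertex of $\sigma$, the point whose nonzero layer coordinates are those of $T$. If $T$ is empty or contains $o$, it follows that the cell lies in $K$. Otherwise, each vertex of $\sigma$ lies on a tile that carries $T$. We must find one such tile that contains $\sigma$.

If $\sigma$ is a vertex, we are done. If it is an edge, apply $(\ast)$ to the six squares that meet $\sigma$. A connected set of them that touches both ends of $\sigma$ includes a square that contains $\sigma$. If $\sigma$ is a square, then we now know that its west and east sides lie on tiles that carry $T$. Apply $(\ast)$ to the rectangle formed by $\sigma$ and its west and east neighbors.
\end{proof}

\begin{lem}\label{Once}
A square of a link cube is hidden in at most one tile.
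\end{lem}

\begin{proof}
A square that is not an end lies only in the two linked tiles. A link exchanges the names $p$ and $q$. After this exchange, the table in Lemma~\ref{Tile} shows that the hidden squares on the two sides are different, for each of the four pairs of types.

An end of a link cube inside a row also lies in only two tiles, by Lemma~\ref{Tile}(3). A I--I link hides no end. In a IV--IV link, one tile is rotated, so the two tiles hide opposite ends.

Any other end lies over a grid point $w$. It can be hidden only in a wire tile that has $w$ as a front corner, or in a literal tile. Suppose that two wire or literal tiles have the corner $w$. They then lie on the same wire, with its literal tile counted as its first tile. One of them is one or two steps after the other, and $w$ is a back corner of the later one. So the later one does not hide this end.
\end{proof}

Orient $K$. Reverse the orientation of a tile, if necessary, so that its base has opposite orientations in $Q_t$ and in $\partial K$.

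The two tiles at a link then give the link cube $C$ the same orientation. To see this, let $e$ be their common side, and let the base of the first tile induce the orientation $\omega$ on $e$. The two squares of its sphere at $e$ are the base and the square $q_0$ of $C$. So $q_0$, as a part of $\partial C$, induces $-\omega$ on $e$, and therefore $p_0$ induces $\omega$. In the second tile, the base induces $-\omega$ and the exposed square at $e$ is $p_0$. So there, too, $p_0$ induces $\omega$.

Every 3-cube of $X$ thus has a well defined orientation.

\begin{defn}
1) We define two 2-chains:
$$Q^+=\partial K+\sum_tQ_t-\sum_{C\text{ link}}\partial C,\qquad Q=Q^+-\sum_{C\text{ blocked}}\partial C.$$

2) A choice of a state $M_t$ for every tile is ``admissible'' if each link cube lies in at least one of its two states. In this case
$$M^+=K+\sum_tM_t-\sum_{C\text{ link}}C$$
is a sum of distinct cubes, and $\partial M^+=Q^+$.

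3) The sum of the coefficients of $M^+$ does not depend on the states. We call it $k^+$, and let $k$ be $k^+$ minus the number of blocked ports.
\end{defn}

The chain $Q$ is the output of the algorithm. It can clearly be computed in polynomial time.

\section{Assembling the ball}

Call the tiles $t_4$ and $t_8$ of each row ``bridges''. Without them the tiles form a forest, since each component lies in a row or in some $Y_x$.

\begin{rem}\label{Root}
Choose a root in each tree of this forest, and give every other tile a state that contains its port facing the root. This covers all the links of the forest. The tiles $t_3,t_5,t_7,t_9$ are leaves. If we do not use them as roots, we may give them, and the bridges, the state $M_0$. The resulting choice is admissible, and each link at a bridge lies in both of its states. In particular, an admissible choice always exists.
\end{rem}

\begin{lem}\label{Ball}
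For every admissible choice, $M^+$ is a tight 3-ball with boundary $Q^+$.
\end{lem}

\begin{proof}
We add the tiles one at a time. First we add the trees of the forest in turn, keeping each tree connected as it grows. Then we add the bridges. For an initial set $U$ of tiles and an admissible choice on it, define $M(U)$ like $M^+$, using only the tiles and links within $U$. Its boundary and its number of cubes do not depend on the states. We prove by induction that it is a coherently oriented tight ball. This is clear for $M(\emptyset)=K$.

Let $u$ be the next tile, with base $f$ and state $M_u$. Let $\mathcal C$ be the set of link cubes between $u$ and $U$. It has at most one element, unless $u$ is a bridge. If an earlier tile shares only a corner with $u$, then their common neighbor is in the same tree, and so it is also earlier. Hence $X_u$ meets the slab and the earlier tiles in
$$J=f\cup\bigcup_{C\in\mathcal C}C.$$

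a) \emph{Attaching an auxiliary state.} Choose a state $M'$ of $u$ that contains $\mathcal C$. By Lemma~\ref{Tile}(4), $B=M'-\mathcal C$ is a ball. Its intersection $D$ with $J$ consists of $f$ and the hidden discs, in $u$, of the cubes of $\mathcal C$. Each hidden disc meets $f$ in one edge of its boundary, and for a bridge the two hidden discs are disjoint. So $D$ is a disc in $\partial B$ with no interior vertices.

We claim that $D\subset\partial M(U)$. This is clear for $f$. Any other square of $D$ lies in $j\in\{1,2\}$ earlier tiles, and in $j-1$ link cubes between them. By Lemma~\ref{Once} it is exposed in all of these tiles. Its coefficient in $\partial M(U)$ is therefore odd, which proves the claim.

Thus $M(U)\cap B=D$, and $M(U)\cup B$ is a ball. The two orientations agree because $f$ cancels.

b) \emph{Changing the state.} Let $R$ be the set of cubes of $\mathcal C$ that are not in $M(U)$. By admissibility they lie in $M_u$. The ball of step (a) contains the ball $M'-R$. We replace it by the ball $M_u-R$, which has the same boundary.

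We must check that $M_u-R$ meets the union $Z$ of the remaining cubes only in its boundary. We have $Z\cap X_u\subset J$. We also have $(M_u-R)\cap J\subset M'-R$, because both balls meet a cube of $R$ in its hidden disc, and the rest of $J$ lies in $M'-R$. Lastly, $Z$ meets $M'-R$ only in its boundary, since they are complementary pieces of a 3-manifold. So the replacement gives a ball, and this ball is $M(U\cup\{u\})$.

c) \emph{Tightness.} Tightness depends only on the boundary and on the number of cubes, so we may check it for any one admissible choice. By Remark~\ref{Root}, we can choose the states so that $\mathcal C\subset M(U)$: if $u$ is not a bridge, take it as the root of its tree. Give $u$ the state $M'$. The new ball is then $M(U)\cup M'$, and $M(U)\cap M'=J$. It has no interior vertices, because $M(U)$, $B$ and $D$ have none.

Let $H$ be a hyperplane. By induction, $H\cap M(U)$ is a disjoint union of discs. The set $H\cap M'$ is a disc or is empty. The set $H\cap J$ is contractible or empty, with one exception: if $u$ is a bridge and $H$ belongs to its layer $b$, then $H\cap J$ consists of two squares. The only earlier tiles with this layer are the two neighbors of $u$, which are disjoint. So the two squares lie in different discs of $H\cap M(U)$.

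In every case, the components of $H\cap(M(U)\cup M')$ are contractible. They are sheets, so they are discs. By Theorem~\ref{Bound} the new ball is tight.
\end{proof}

\begin{lem}\label{Sphere}
1) $Q$ is a quadrangulation, and $\lambda(Q)=k$.

2) If the formula is satisfiable, then $Q$ has a strict mesh with $k$ cubes.
\end{lem}

\begin{proof}
1) By Remark~\ref{Root} and Lemma~\ref{Ball}, $Q^+$ is a quadrangulation with $\lambda(Q^+)=k^+$.

A blocked port $C$ has four exposed squares, two hidden squares and one hidden edge. By Lemma~\ref{Tile}(3), none of these seven cells lies in another tile, in the slab, or in another port. So $C$ meets $Q^+$ exactly in its exposed squares, and this remains true while we treat the other blocked ports.

Subtracting $\partial C$ replaces the disc of four exposed squares by the hidden disc, and so leaves a sphere. Each mid-square of $C$ meets each of the two discs in one arc, so the number of dual curves is unchanged. Thus $n$ drops by 2 and $\lambda$ drops by 1.

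2) Fix a satisfying assignment, and select one true literal in each clause. Give its tile the state $M_0$. Give every other tile of the row the state that omits its port facing the selected tile. Then all the links in the row are covered, and all the blocked ports lie in their states.

Put the wire of a selected literal in the backward state, and the variable tiles at which it ends in the vertical state. Each link along this wire is covered by the later of its two tiles. Put every other wire in the forward state, and the variable tiles at which it ends in the horizontal state. Each link along such a wire is covered by the earlier of its two tiles.

The two wires of a domino belong to opposite literals, so they are not both selected. One of its tiles is therefore horizontal, and covers the link between them.

The choice is thus admissible, and the ball $M^+$ contains all the blocked ports. By the proof of (1) and fact (b), we can remove them one at a time. This leaves a ball with $k$ cubes and boundary $Q$.
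\end{proof}

\section{Reading an assignment from a tight mesh}

For a chain $z$, let $\|z\|$ be the sum of the absolute values of its coefficients.

\begin{lem}\label{Chain}
If an integer 3-chain $z$ in $X$ has $\partial z=Q$ and $\|z\|\le k$, then the formula is satisfiable.
\end{lem}

\begin{proof}
Take any admissible choice, and subtract the blocked ports from $M^+$. This gives a chain with boundary $Q$. As $X$ is contractible, $z$ differs from it by the boundary of a 4-chain. Every 4-cell of $X$ lies in a tile, so
$$z=K+\sum_tz_t-\sum_{C\text{ link}}C-\sum_{C\text{ blocked}}C,$$
where $z_t$ is a chain in $X_t$ with $\partial z_t=Q_t$.

By Lemma~\ref{Local}(1), the coefficients of $z$ add up to $k$. Since $\|z\|\le k$, they are all non-negative. So Lemma~\ref{Local}(2) applies to every $z_t$, and $z_t(C)\le1$ for every port $C$.

Say that $t$ ``holds'' $C$ if $z_t(C)=1$. Because $z\ge0$, every blocked port is held, and every link cube is held by at least one of its tiles. In particular $z_t\ge0$ on all ports, and so a clause tile holds at most two of them.

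The ten tiles of a row thus hold at most 20 ports. The nine links of the row and its two ends account for at least 11. So some port $49$ of the row is not held. It is not blocked, so it belongs to a literal tile. Select this literal.

The first tile of its wire must hold its back port. It is therefore in the backward state, and holds none of its other ports. By induction the whole wire is backward, and the variable tiles at which it ends are vertical.

If two opposite literals were selected, then both tiles of some domino would be vertical, and neither would hold the link between them. So the selected literals are consistent. Making them true satisfies every clause.
\end{proof}

It remains to turn a mesh into a chain. We state this in a form that will also serve in Chapter~\ref{ChApprox}.

\begin{lem}\label{Fold}
Let $M$ be a loose mesh, some of whose sheets $S$ are marked with hyperplanes $H(S)$ of $A$. Let $\rho$ map the vertices of $M$ to vertices of $X$. Suppose that the images of the two ends of an edge are separated by $H(S)$ and by no other hyperplane if the edge is crossed by a marked sheet $S$, and are equal otherwise.

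Then $\rho$ extends to a cellular map $M\to X$, which sends each cell into the smallest cell of $A$ containing the images of its vertices. The norm of the chain $\rho(M)$ is at most the number of cubes whose three mid-squares are marked with three different hyperplanes.
\end{lem}

\begin{proof}
Suppose that the sheets through a cell of $M$ are marked with $j$ different hyperplanes. Then $j$ is at most the dimension of the cell. The images of its vertices realize all $2^j$ combinations of sides of these hyperplanes, and no other hyperplane separates them. So they are the vertices of a $j$-cell of $A$. By Lemma~\ref{Full}, this cell lies in $X$.

The cells of $A$ are convex, so we can extend $\rho$ cell by cell. A cube with $j=3$ is mapped to a 3-cube, face to face, with degree $\pm1$. Every other cube is mapped into the 2-skeleton.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Item (1) is Lemma~\ref{Sphere}.

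For item (2), let $M$ be a loose mesh of $Q$ with at most $\lambda(Q)=k$ cubes. By Theorem~\ref{Bound}, all its vertices lie in $Q$, and each sheet $S$ is a disc bounded by one dual curve. This curve lies in a hyperplane of $A$, which we take as $H(S)$. Let $\rho$ be the inclusion of the vertices of $Q$ into $X$.

Fix a hyperplane $H$, and take a side function of the union of the sheets marked with $H$. Along the edges of $Q$, it changes exactly where the edge crosses $H$. As $Q$ is connected, it records the side of $H$ on which each vertex lies. Hence the ends of any edge of $M$ are separated by $H$ iff the sheet crossing that edge is marked with $H$.

So Lemma~\ref{Fold} applies. It gives a chain in $X$ with boundary $Q$ and norm at most $k$. By Lemma~\ref{Chain}, the formula is satisfiable.
\end{proof}

\chapter{Approximating the Minimum}\label{ChApprox}

In this last chapter we amplify the gap in Theorem~\ref{Main}. Some care is needed, since one sheet of a mesh may join distant parts of the boundary.

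\begin{thm}
Fix $\varepsilon>0$. Given a quadrangulation $P$ with $n$ squares, it is NP-hard to distinguish between the following cases:

1) $P$ has a strict mesh with $\lambda(P)$ cubes.

2) Every loose mesh of $P$ has more than $\lambda(P)+n^{1-\varepsilon}$ cubes.
\end{thm}

\begin{proof}
Let $Q$ and $k$ be as in Chapter~\ref{ChHard}, and let $Q$ have $n_0$ squares. Let $f'$ and $f''$ be two opposite corner squares of the face of the slab on which the $o$-coordinate is 1. They lie in $Q$, they are disjoint, and they are crossed by four different dual curves.

Take $r$ copies $Q_1,\dots,Q_r$ of $Q$. Form $P$ by gluing the square $f''$ of each copy to the square $f'$ of the next, and deleting the glued squares. Each gluing removes two squares and joins two pairs of curves, so $\lambda(P)=rk$. A curve of $P$ visits at most two copies, and these are consecutive. Two copies share at most two curves.

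If the formula is satisfiable, then gluing $r$ strict meshes of $Q$ gives a strict mesh of $P$ with $rk$ cubes. Suppose that it is not satisfiable, and let $M$ be a loose mesh of $P$ with $rk+d$ cubes. Write $d=d_1+d_2$, the two terms of (\ref{Excess}). We divide the copies into three kinds.

a) A copy is ``spoiled'' if one of its curves bounds a sheet that is not a disc. There are at most $d_2$ such curves in $P$, so at most $2d_2$ copies are spoiled.

b) Suppose that $Q_j$ is not spoiled. Mark the disc bounded by each of its curves with the hyperplane containing that curve in $Q_j$. The side functions then assign to every vertex of $M$ a side of every hyperplane of $A$. We normalize them to give the true sides on $Q_j$. The part of $P$ beyond a glued square of $Q_j$ meets only the two marked curves that cross this square. So its vertices receive the same sides as vertices of that square.

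Call $Q_j$ ``leaky'' if some vertex of $M$ receives a combination of sides that belongs to no vertex of $Q$. The indicator function $\psi_j$ of all such vertices is nonzero and vanishes on $P$. It changes only along edges crossed by the discs of $Q_j$.

Leaky copies whose indices have the same parity have no common discs, so their functions $\psi_j$ are independent. These functions do not change across closed sheets. By the proof of Lemma~\ref{Closed}, they remain independent together with the $2m$ functions constructed there. So at most $2(v-2m)\le2d_1$ copies are leaky.

c) For each of the other copies, and there are at least $r-2d$ of them, we have a map $\rho$ as in Lemma~\ref{Fold}. It sends the disc of $P$ beyond a glued square into that square, with the same boundary. Hence $\rho(M)$ has boundary $Q$. By Lemma~\ref{Chain}, at least $k+1$ cubes of $M$ lie on three different discs of this copy.

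No cube is counted for two copies in (c), since two copies share at most two discs. Therefore
$$rk+d\ge(r-2d)(k+1),\qquad\text{that is,}\qquad d\ge\frac r{2k+3}.$$
We have $k\le n_0/2$, and $P$ has $n\le rn_0$ squares. Taking $r=n_0^s$, for a large enough constant $s$ depending on $\varepsilon$, gives $d>n^{1-\varepsilon}$.
\end{proof}

\end{document}
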